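# The atomic condition implies Almgren ellipticity: a proof by one linear projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rosa and Kolasiński proved that a $C^1$ integrand satisfying the atomic condition is strictly elliptic in the sense of Almgren. Their proof uses a deformation theorem, the anisotropic Plateau problem, homogenization and obstruction theory. We give an elementary proof of about one page. By maximizing a function on the Grassmannian, we show that each $d$-plane is the image of a linear projection that strictly decreases energy on every other $d$-plane. The theorem then follows from the area formula. The proof covers unrectifiable competitors and uses the atomic condition only for measures with two atoms.

## 1. Introduction

### Definitions

Fix $1\le d\le n$, and let $G$ be the Grassmannian of $d$-dimensional linear subspaces of $\mathbb R^n$. For $W\in G$, let $\pi_W$ be the orthogonal projection onto $W$ and let $\pi_W^\perp=I-\pi_W$. For linear maps of $\mathbb R^n$ we write $A:L=\operatorname{tr}(A^*L)$. The Jacobian of $L$ on $W$ is
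$$J_WL=|Lw_1\wedge\dots\wedge Lw_d|,$$
where $w_1,\dots,w_d$ is an orthonormal basis of $W$. If $L$ is injective on $W$, the chain rule $J_W(ML)=J_{LW}M\cdot J_WL$ holds.

An *integrand* is a $C^1$ function $F:G\to(0,\infty)$. For an integrand that also depends on a point $x\in\mathbb R^n$, both conditions below, taken at $x$, involve only $F(x,\cdot)$. Suppressing $x$ therefore loses nothing.

Regard $F$ as a function of $\pi_W$. Its *stress tensor* $B(W)$ is the linear map defined by
$$B(W):L=F(W)\,\pi_W:L+DF(W)\big[\pi_W^\perp L\pi_W+(\pi_W^\perp L\pi_W)^*\big]. \tag{1}$$
For a Radon probability measure $\mu$ on $G$, put $A(\mu)=\int B\,d\mu$. The *atomic condition* of De Philippis, De Rosa and Ghiraldin [DDG] reads:

> **(AC)** For every $\mu$ one has $\dim\ker A(\mu)\le n-d$, and equality holds only if $\mu$ is a Dirac mass.

Thus, under (AC), $\operatorname{rank}A(\mu)\le d$ forces $\mu$ to be a Dirac mass.

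Let $T\in G$, and let $D\subset T$ be a compact convex set with nonempty relative interior and relative boundary $\partial D$. We call $(S,D)$ a *test pair* if

- $S\subset\mathbb R^n$ is compact and $\mathcal H^d(S)<\infty$;
- no Lipschitz map $f:\mathbb R^n\to\mathbb R^n$ fixes $\partial D$ pointwise and sends $S$ into $\partial D$.

For $S\supset\partial D$, the second condition says that $\partial D$ is not a Lipschitz retract of $S$. Discs and cubes $D$ give the test pairs and cubical test pairs of [DK, 4.1, 4.2, 8.1]; see also §4.4.

Split $S$ into disjoint Borel sets $R$ and $U$, with $R$ countably $d$-rectifiable and $U$ purely $d$-unrectifiable. This splitting is unique up to $\mathcal H^d$-null sets. As in [DK, 3.14], the *energy* of $S$ is
$$\Psi_F(S)=\int_R F(T_xR)\,d\mathcal H^d(x)+(\max F)\,\mathcal H^d(U),$$
where $T_xR$ is the approximate tangent plane. In particular, $\Psi_F(D)=F(T)\mathcal H^d(D)$.

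**Theorem 1** (De Rosa–Kolasiński). *Let $F$ satisfy (AC). Then every test pair satisfies $\Psi_F(S)\ge\Psi_F(D)$, and equality implies $\mathcal H^d(S)=\mathcal H^d(D)$. In particular, $F$ satisfies Almgren's strict ellipticity condition:*
$$\mathcal H^d(S)>\mathcal H^d(D)\quad\Longrightarrow\quad\Psi_F(S)>\Psi_F(D).$$

This is the main theorem of [DK], in every dimension and codimension and for all test pairs, rectifiable or not.

### Previous work

Ellipticity was introduced by Almgren [A]. In dimension one and codimension one, (AC) is equivalent to strict convexity [DDG]. In general, the only proof of Theorem 1 that I know is the original one, which is also the proof sketched in De Rosa's 2026 lecture notes [DR, §3.2]. It has four parts.

1. A refined deformation theorem and the Besicovitch–Federer projection theorem reduce the problem to rectifiable sets.
2. An anisotropic Plateau problem is solved, which turns a counterexample into a minimizing one.
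3. Many small copies of the minimizer are glued together. In the limit they give a stationary varifold that contradicts (AC).
4. Cellular homology and obstruction theory show that the glued sets are still competitors.

Building on this strategy, De Rosa, Lei and Young proved that (AC) implies strict polyconvexity [DLY, Theorem 1.16]. The calibration argument supplied by polyconvexity needs oriented competitors, whereas $S$ may be a Möbius band.

Jakimiuk, Kolasiński and Leśniak [JKL] study (AC) through the oblique projections
$$P_T=B(T)^*/F(T).$$
They show that under (AC) the map $T\mapsto\ker P_T$ is a homeomorphism of Grassmannians. They also discuss total convexity, defined below, in connection with the scalar atomic condition.

### What is new

We replace all four parts of the original proof by a pointwise inequality.

**Theorem 2.** *Let $F$ satisfy (AC) and let $T\in G$. Then $P_T$ is a linear projection onto $T$, and*
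$$F(T)\,J_WP_T<F(W)\qquad\text{for all }W\in G,\ W\ne T. \tag{2}$$

An integrand that admits an energy-nonincreasing linear projection onto every $d$-plane is called *totally convex*. This notion is classical, as are the ideas of extremizing an area ratio under parallel projection and of using such projections to show that flat regions minimize. See Busemann and Straus [BS] and the survey [AT, §4.3].

To my knowledge, the implication from (AC) to strict total convexity is new, as is the resulting proof of Theorem 1. Sections 2 and 3 contain the whole proof. Beyond calculus and basic properties of $\mathcal H^d$, the only tool is the area formula. The auxiliary results of [DK] are neither used nor reproved. Section 4 contains complements that the proof does not need.

## 2. Proof of Theorem 2

We first verify two standard properties of $B$. Both hold for every integrand.

**(a) $B$ is the derivative of energy under linear maps.** If $g_t=I+tL$, then
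$$B(W):L=\frac{d}{dt}\Big|_{t=0}F(g_tW)\,J_Wg_t. \tag{3}$$

Let $\pi_t$ be the orthogonal projection onto $g_tW$, and let $\pi=\pi_0$. Differentiating $\pi_tg_t\pi=g_t\pi$ at $t=0$ gives $\dot\pi\pi=\pi^\perp L\pi$. Differentiating $\pi_t=\pi_t^2$ gives $\dot\pi=\dot\pi\pi+(\dot\pi\pi)^*$. Also $\frac{d}{dt}\big|_{0}J_Wg_t=\pi:L$. By the product rule, the right side of (3) equals the right side of (1).

**(b) $P_W$ is a projection onto $W$.** Let $L=v\otimes w$ be the map $x\mapsto\langle w,x\rangle v$. Then
$$B(W):(v\otimes w)=F(W)\,\langle P_Wv,w\rangle. \tag{4}$$

If $w\perp W$, then $L\pi_W=0$ and the right side of (1) vanishes. So $P_W$ takes values in $W$. If $v\in W$, then $\pi_W^\perp L=0$ and the right side of (1) equals $F(W)\langle v,w\rangle$ for every $w$. So $P_Wv=v$.

**Proof of (2).** Write $P=P_T$ and consider the continuous function
$$q(W)=\frac{J_WP}{F(W)}$$
on the compact space $G$. Since $q(T)=1/F(T)$, inequality (2) says that $T$ is the unique maximum point of $q$.

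Let $W$ be any maximum point. Then $J_WP>0$, because $q(W)\ge q(T)>0$. Take $v\in\ker P$ and $w\in\mathbb R^n$, and put $g_t=I+t\,v\otimes w$. Then $Pg_t=P$. For small $|t|$, the chain rule gives $J_{g_tW}P\cdot J_Wg_t=J_WP$, and so
$$q(g_tW)=\frac{J_WP}{F(g_tW)\,J_Wg_t}.$$
The numerator is a positive constant, so the denominator has a minimum at $t=0$. By (3) and (4), $\langle P_Wv,w\rangle=0$. Since $w$ is arbitrary, $P_Wv=0$.

Thus $B(W)^*$ and $B(T)^*$ both vanish on $\ker P$, which has dimension $n-d$. For $\mu=\frac12(\delta_W+\delta_T)$ it follows that
$$\operatorname{rank}A(\mu)=\operatorname{rank}A(\mu)^*\le d.$$
By (AC), $\mu$ is a Dirac mass. Hence $W=T$. ∎

## 3. Proof of Theorem 1

Let $(S,D)$ be a test pair with $D\subset T$, and let $P=P_T$.

**Step 1: $P(S)$ contains $D$.** Suppose not. Since $P(S)$ is compact, it misses some point $a$ in the relative interior of $D$. We compose $P$ with the radial projection from $a$ onto $\partial D$.

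Explicitly, let $\gamma:T\to[0,\infty)$ be the Minkowski functional of $D-a$. It is Lipschitz and comparable to the Euclidean norm. Choose $\varepsilon\in(0,1)$ such that $\gamma(Px-a)\ge\varepsilon$ for all $x\in S$. The map
$$f(x)=a+\frac{Px-a}{\max\{\varepsilon,\gamma(Px-a)\}}$$
is Lipschitz on $\mathbb R^n$, fixes $\partial D$ pointwise, and sends $S$ into $\partial D$. This contradicts the definition of a test pair.

**Step 2: the measure of $P(S)$.** The area formula [F, 3.2.20] gives
$$\mathcal H^d(P(R))\le\int_T\#\big(R\cap P^{-1}\{y\}\big)\,d\mathcal H^d(y)=\int_RJ_{T_xR}P\,d\mathcal H^d(x).$$
For the unrectifiable part, let $N=(\ker P)^\perp\in G$. Since $P=P\pi_N$ and $\pi_N$ is $1$-Lipschitz,
$$\mathcal H^d(P(U))=J_NP\cdot\mathcal H^d(\pi_N(U))\le J_NP\cdot\mathcal H^d(U).$$
Define $\tau(x)=T_xR$ for almost every $x\in R$, and $\tau(x)=N$ for $x\in U$. Adding the two estimates and using Step 1, we obtain
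$$\mathcal H^d(D)\le\int_SJ_\tau P\,d\mathcal H^d. \tag{5}$$

**Step 3: conclusion.** By (5), Theorem 2, and $F(N)\le\max F$,
$$\Psi_F(D)=F(T)\,\mathcal H^d(D)\le\int_SF(T)\,J_\tau P\,d\mathcal H^d\le\int_SF(\tau)\,d\mathcal H^d\le\Psi_F(S).$$
All these quantities are finite. If $\Psi_F(S)=\Psi_F(D)$, all three inequalities are equalities. Because (2) is strict, equality in the second gives $\tau=T$ almost everywhere on $S$. Then $J_\tau P=1$ almost everywhere, and equality in the first gives $\mathcal H^d(D)=\mathcal H^d(S)$. ∎

## 4. Complements

### 4.1. A weaker hypothesis suffices

The proofs used (AC) only through the following consequence:

> **(K)** If $\ker P_W=\ker P_T$, then $W=T$.

So Theorems 1 and 2 hold under (K).

In fact, (K) is equivalent to the validity of (2) for all $T$. Suppose (2) holds for all $T$, and that two distinct planes satisfy $\ker P_W=\ker P_T$. Then $P_W|_T:T\to W$ and $P_T|_W:W\to T$ are mutually inverse, so $J_WP_T\cdot J_TP_W=1$. But applying (2) twice shows that this product is less than $1$.

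Theorem 8.8 of [DK] is phrased using a varifold condition that is shown there to be equivalent to (AC):

> **(BC)** If $V\in G$ and $\int_VA(\mu):Dg\,d\mathcal H^d=0$ for all $g\in C_c^\infty(\mathbb R^n,\mathbb R^n)$, then $\mu=\delta_V$.

We do not need that equivalence, because (BC) gives (K) directly. If $\ker P_W=\ker P_T$ and $\mu=\frac12(\delta_W+\delta_T)$, then $\operatorname{rank}A(\mu)\le d$. Choose $V\in G$ containing the image of $A(\mu)^*$. Then $A(\mu)=A(\mu)\pi_V$, so $A(\mu):Dg$ involves only derivatives of $g$ along $V$. These integrate to zero over $V$. By (BC), $\mu=\delta_V$, and so $W=T$.

### 4.2. A quantitative form

Uniform ellipticity asks that $\Psi_F(S)-\Psi_F(D)\ge c\,(\mathcal H^d(S)-\mathcal H^d(D))$ for a fixed $c>0$. As noted in [DK], this does not follow from (AC). It does follow with an arbitrarily small loss.

**Proposition 3.** *Assume (K). For each $\varepsilon>0$ there is $c=c(F,\varepsilon)>0$ such that every test pair satisfies*
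$$\Psi_F(S)-\Psi_F(D)\ge c\,\big(\mathcal H^d(S)-(1+\varepsilon)\mathcal H^d(D)\big).$$

*Proof.* The function $E(T,W)=F(W)-F(T)J_WP_T$ is continuous on $G\times G$. It vanishes on the diagonal and, by (2), is positive elsewhere. The compact set
$$Z=\{(T,W):(1+\varepsilon)J_WP_T\le1\}$$
misses the diagonal. Choose $c>0$ with $E\ge c$ on $Z$ and $c(1+\varepsilon)\le\min F$.

Then $E\ge c\,(1-(1+\varepsilon)J_WP_T)$ everywhere, since the right side is at most $c$ on $Z$ and negative off $Z$. Equivalently,
$$F(W)\ge c+\big(F(T)-c(1+\varepsilon)\big)J_WP_T.$$
The coefficient of $J_WP_T$ is nonnegative. Put $W=\tau(x)$, integrate over $S$, and use (5). ∎

### 4.3. Strict polyconvexity

Theorem 2 also gives a short proof that (AC) implies strict polyconvexity [DLY, Theorem 1.16], in the following form. Regard $F$ as an even function on the set of unit simple $d$-vectors.

**Corollary 4.** *Assume (K). Let $\nu$ be a finite positive Borel measure on the unit simple $d$-vectors such that $\xi_0=\int\xi\,d\nu(\xi)$ is a unit simple $d$-vector. Then $\int F\,d\nu\ge F(\xi_0)$, with equality only if $\nu=\delta_{\xi_0}$.*

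*Proof.* Let $T$ be the plane of $\xi_0$. The linear map $\bigwedge^dP_T$ fixes $\xi_0$, so by (2),
$$F(\xi_0)\le F(T)\int\big|({\textstyle\bigwedge^d}P_T)\xi\big|\,d\nu(\xi)\le\int F\,d\nu.$$
Equality forces $\nu=a\delta_{\xi_0}+b\delta_{-\xi_0}$ with $a+b=1$. The definition of $\xi_0$ gives $a-b=1$, so $b=0$. ∎

### 4.4. A remark on the definition of test pairs

In [DK, 4.1], where $d\ge2$, the non-retraction condition is written as $f(S)\ne\partial D$. The inclusion $\partial D\subset S$ is implicit there (see [DK, 4.2]), and it makes "into $\partial D$" and "onto $\partial D$" the same. Even without that inclusion, the two definitions agree whenever $\mathcal H^d(S)>0$, so strict ellipticity holds under either reading.

To see this, let $f$ be Lipschitz, fix $\partial D$, and send $S$ into $\partial D$. Pick $x_0\notin\partial D$ in the support of $\mathcal H^d$ restricted to $S$. Since $\partial D$ is bi-Lipschitz to a round sphere, the exponential map provides a Lipschitz map $e:\mathbb R^{d-1}\to\partial D$ that sends a cube $Q$ onto $\partial D$ and has a Lipschitz right inverse $\ell$ near $f(x_0)$. Choose $r>0$ so small that the ball $B_{3r}(x_0)$ misses $\partial D$ and $\ell\circ f$ is defined on $S\cap B_{3r}(x_0)$.

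By [KMZ], a compact metric space of Hausdorff dimension greater than $k$ admits a Lipschitz map onto a $k$-cube. Hence there is a Lipschitz map $h:\mathbb R^n\to\mathbb R^{d-1}$ with $h(S\cap\overline B_r(x_0))=Q$. Let $\chi$ be a Lipschitz cutoff equal to $1$ on $\overline B_r(x_0)$ and to $0$ outside $B_{2r}(x_0)$. On $S\cap B_{3r}(x_0)$, replace $f$ by
$$e\circ\big(\chi h+(1-\chi)\,\ell\circ f\big).$$
The resulting map on $S\cup\partial D$ is Lipschitz. Any Lipschitz extension of it to $\mathbb R^n$ fixes $\partial D$ and sends $S$ onto $\partial D$.
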